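\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\title{The number of monotone types of dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{monotone type} of a dendrite consists of all dendrites that are at once monotone images and monotone preimages of it. We prove that dendrites are better-quasi-ordered by monotone maps and fall into exactly $\aleph_1$ monotone types. We also prove that the monotonely homogeneous dendrites are precisely those of the largest type, which answers a 1994 question of Charatonik, Charatonik and Prajs.
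\end{abstract}

\maketitle

\section{Introduction}

A \emph{dendrite} is a locally connected metrizable continuum that contains no simple closed curve. A continuous map is \emph{monotone} if its fibres are connected. For dendrites $X$ and $Y$, write $X\preceq Y$ if there is a monotone map from $Y$ onto $X$. This is the continuous counterpart of contracting edges in a tree.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=4]
\draw (0,0)--(1,0);
\foreach \n in {0,...,14}
{\pgfmathsetmacro{\x}{0.9*0.75^\n}\draw (\x,0)--(\x,0.4*\x);}
\begin{scope}[xshift=1.4cm]
\draw (0,0)--(1,0);
\foreach \n in {0,...,14}
{\pgfmathsetmacro{\x}{0.9*0.75^\n}
\draw (0.92*\x,0.4*\x)--(\x,0)--(1.08*\x,0.4*\x);}
\end{scope}
\end{tikzpicture}
\caption{Each of these dendrites is a monotone image of the other.}
\label{fig}
\end{figure}

We say that $X$ and $Y$ have the same \emph{monotone type} if $X\preceq Y\preceq X$. A single type can be large: varying the finite number of teeth at each point in Figure~\ref{fig} gives $2^{\aleph_0}$ non-homeomorphic dendrites of one type.

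J.~J.~Charatonik \cite{C} studied the largest monotone type in 1991. It consists of the dendrites that contain a copy of a particular dendrite $L_0$, found by Omiljanowski (see also \cite{CCP}). In 1994, Charatonik, Charatonik and Prajs \cite{CCP} set out to describe the chains and antichains of dendrites under monotone maps, open maps and retractions. Two of these three hierarchies turned out to be complete analytic quasi-orders, and so have antichains of size $2^{\aleph_0}$. Marcone and Rosendal \cite{MR} proved this in 2004 for embeddings, which order dendrites in the same way as retractions, and Camerlo \cite{Cam} proved it in 2005 for open maps. For monotone maps, Mart\'inez-de-la-Vega and Mouron \cite{MM} brought in the theory of better-quasi-orderings in 2016. They showed that a dendrite is determined by its type if and only if it has finitely many ramification points. As far as we know, it has remained open whether $\preceq$ has an infinite antichain or an infinite descending sequence, and how many types there are.

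\begin{thmA}
The dendrites are better-quasi-ordered by $\preceq$, and they have exactly $\aleph_1$ monotone types.
\end{thmA}

Thus all antichains of types are finite and all chains are well-ordered. Every class of dendrites closed under monotone images is defined by finitely many forbidden images. The same holds for confluent maps, which induce the same quasi-order on dendrites \cite{CCP}. Simple closed curves cannot be allowed in general: the suspensions of finite sets with at least three points form an infinite antichain.

A dendrite $X$ is \emph{monotonely homogeneous} if for all $p,q\in X$ some monotone map from $X$ onto $X$ sends $p$ to $q$. Every dendrite containing $L_0$ has this property, and the converse was asked in \cite{CCP} and again in \cite{CC}. We show that it holds.

\begin{thmB}
A dendrite with more than one point is monotonely homogeneous if and only if it admits a monotone map onto every dendrite.
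\end{thmB}

We translate monotone maps into embeddings of countable order-theoretic forests, to which a theorem of Corominas \cite{Cor} applies. The types are then counted by the method that Krill and Pitz \cite{KP} devised for graph-theoretic trees: rank an object by its strictly smaller parts, and describe it by the way these parts surround its copies of itself. Points in our forests have no successors, so their sets of successors are replaced by labelled linear orders. The embedding lemma behind the count also gives the last step in the proof of Theorem~B.

\section{The lower bound}

From now on maps are continuous and dendrites have more than one point. We use the following standard facts, for which see Nadler \cite{N}. Two points $x,y$ of a dendrite $X$ are joined by a unique arc $[x,y]$, and every connected set containing $x$ and $y$ contains this arc. The components of $X\setminus\{x\}$ are open. For some $x$ there is only one such component. The points with at least three, the \emph{ramification points}, form a countable set. Under a monotone surjection between continua, preimages of connected sets are connected.

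A root $r\in X$ orders $X$ by setting $x\le_r y$ if $x\in[r,y]$. We denote this poset by $X_r$, write $\up_r x=\{y: x\le_r y\}$, and drop the index $r$ when it is clear. The set $\up x$ is closed and $\up x\setminus\{x\}$ is open. Any two points have a meet, and $[x,y]=[x,x\wedge y]\cup[x\wedge y,y]$. By compactness every chain has an upper bound, so it lies in an arc and has a supremum. We put $\sup\emptyset=r$.

Moving the root from $r$ to $s$ changes little. Since $[r,y]$ and $[s,y]$ agree outside $[r,s]$,
\begin{equation}\label{reroot}
\up_r x=\up_s x \text{ as posets, for all } x\notin[r,s].
\end{equation}

An \emph{embedding} of posets is a function $\varphi$ with $x\le y\iff\varphi(x)\le\varphi(y)$. We write $P\le P'$ if $P$ embeds into $P'$.

\begin{lemma}\label{lem_section}
If $f\colon Y\to X$ is a monotone surjection between dendrites and $f(s)=r$, then $X_r\le Y_s$.
\end{lemma}

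\begin{proof}
Let $y\in Y$. The image of $[s,y]$ and the preimage of $[r,f(y)]$ are both connected, so $f$ maps $[s,y]$ onto $[r,f(y)]$. In particular $f$ preserves the order. Each fibre $f^{-1}(x)$ is a subcontinuum. Hence it has a least element $m(x)$, the point where the arcs from $s$ enter it.

If $m(x)\le m(x')$, then applying $f$ gives $x\le x'$. Conversely, if $x\le x'$, then some $y\in[s,m(x')]$ has $f(y)=x$, and so $m(x)\le y\le m(x')$.
\end{proof}

For a poset $P$ and an ordinal $\alpha$, define recursively
\[
P^{(\alpha)}=\{x\in P: \up x\cap P^{(\beta)}\text{ contains an infinite antichain for every }\beta<\alpha\}.
\]
These sets decrease with $\alpha$. By induction, an embedding of $P$ into $R$ maps $P^{(\alpha)}$ into $R^{(\alpha)}$, and whether $x\in P^{(\alpha)}$ depends only on the poset $\up x$.

\begin{lemma}\label{lem_lower}
Dendrites have at least $\aleph_1$ monotone types.
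\end{lemma}

\begin{proof}
For $\alpha<\omega_1$ we construct a dendrite $Z_\alpha$ with root $r_\alpha$. Start with an arc $[r_\alpha,c_\alpha]$, the \emph{stem}. If $\alpha>0$, take infinitely many copies of $Z_\beta$ for each $\beta<\alpha$, arranged in one sequence with diameters tending to $0$, and glue their roots to $c_\alpha$.

We claim that, with root $r_\alpha$, the set $Z_\alpha^{(\alpha)}$ is the stem. Assume this for all $\beta<\alpha$. The copies of $c_\beta$ in the attached copies of $Z_\beta$ form an infinite antichain in $Z_\alpha^{(\beta)}$, so the stem lies in $Z_\alpha^{(\alpha)}$. Any other point $x$ lies in an attached copy of some $Z_\beta$. Then $\up x\cap Z_\alpha^{(\beta)}$ is a chain, so $x\notin Z_\alpha^{(\alpha)}$. This proves the claim.

Now root $Z_\alpha$ at an arbitrary point $s$. By \eqref{reroot}, the set $Z_\alpha^{(\alpha)}$ is covered by the two chains $[s,r_\alpha]$ and $[s,c_\alpha]$. So $Z_\alpha^{(\gamma)}=\emptyset$ for all $\gamma>\alpha$, and $Z_\gamma$ with root $r_\gamma$ does not embed into $Z_\alpha$ with root $s$. By Lemma~\ref{lem_section}, we have $Z_\gamma\not\preceq Z_\alpha$ whenever $\alpha<\gamma$.
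\end{proof}

\section{Better-quasi-orderings}

In a quasi-order $Q$, write $a\equiv b$ if $a\le b\le a$. The classes of $\equiv$ are the \emph{types} of $Q$, and as in \cite{KP} their number is denoted by $|Q|_\equiv$. A \emph{down-set} is a downward closed subset. We call $Q$ \emph{well-quasi-ordered} if it has no infinite antichain and no infinite strictly descending sequence.

A \emph{word} over $Q$ is a function $w\colon L\to Q$ on a countable linear order $L$. For another word $w'\colon L'\to Q$, put $w\le w'$ if some strictly increasing $h\colon L\to L'$ satisfies $w(i)\le w'(h(i))$ for all $i$. Let $W(Q)$ be the resulting quasi-order. A \emph{forest} is a poset in which the elements below any given element form a chain. These chains need not be well-ordered.

We need only the following facts about better-quasi-orderings, a notion due to Nash-Williams \cite{NW}. They are well-quasi-orderings, and they remain better-quasi-orderings when finitely many elements are added. If $Q$ is better-quasi-ordered and $g\colon R\to Q$ satisfies $g(a)\le g(b)\Rightarrow a\le b$, then $R$ is better-quasi-ordered. Beyond this we use two theorems.

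\begin{thm}[Laver \cite{L}]\label{thm_laver}
If $Q$ is better-quasi-ordered, then so is $W(Q)$.\qed
\end{thm}

\begin{thm}[Corominas \cite{Cor}; see also Thomass\'e \cite{T}]\label{thm_cor}
The countable forests are better-quasi-ordered by embeddability.\qed
\end{thm}

The next lemma is well known. It takes the place of the count of types in power sets from \cite{KP}.

\begin{lemma}\label{lem_down}
Let $Q$ be well-quasi-ordered. Then there is no infinite strictly decreasing sequence of down-sets in $Q$. If $|Q|_\equiv\le\aleph_1$, then $Q$ has at most $\aleph_1$ down-sets.
\end{lemma}

\begin{proof}
The complement of a down-set is the upward closure of its minimal elements, and these have finitely many types. This gives the second assertion. Applied to the intersection of a decreasing sequence, it also gives the first.
\end{proof}

We now count words. The argument follows Laver's analysis of linear orders in \cite{L}.

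\begin{lemma}\label{lem_words}
If $Q$ is better-quasi-ordered and $|Q|_\equiv\le\aleph_1$, then $|W(Q)|_\equiv\le\aleph_1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm_laver}, every subset of $W(Q)$ is well-quasi-ordered. Write $\sum_{i\in I}w_i$ for the concatenation of words along a linear order $I$. Call this sum \emph{regular} in either of the following cases:
\begin{itemize}
\item $I$ is $\omega$ or its reverse $\omega^*$, and $\{j:w_i\le w_j\}$ is infinite for every $i$;
\item $I=\QQ$, and $\{j:w_i\le w_j\}$ is dense for every $i$.
\end{itemize}
Two regular sums over the same $I$ are equivalent if their summands generate the same down-set, since the required increasing maps $I\to I$ can be chosen one value at a time.

Let $W_0$ consist of the words with at most one letter. For $0<\alpha<\omega_1$, let $W_\alpha$ consist of the finite sums and the regular sums of words in $\bigcup_{\beta<\alpha}W_\beta$. By induction and Lemma~\ref{lem_down}, each $W_\alpha$ has at most $\aleph_1$ types. Hence so does $W^*=\bigcup_{\alpha<\omega_1}W_\alpha$, and it suffices to prove $W^*=W(Q)$.

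The set $W^*$ is closed under finite and regular sums. It is also closed under all sums over $\omega$: the down-sets generated by the tails of the sequence of summands are eventually constant, so some tail is regular. The same holds for $\omega^*$.

Let $w\colon L\to Q$ be a word. Call a convex set $I\subseteq L$ \emph{good} if the restriction of $w$ to every convex subset of $I$ lies in $W^*$. By the closure properties above, a convex union of two good sets is good, and so is the union of an increasing sequence of good sets. Put $i\sim j$ if the closed interval between $i$ and $j$ is good. This is an equivalence relation whose classes are convex and good, and no two classes are adjacent.

Suppose there is more than one class. Then $L/{\sim}$ is densely ordered. Each open interval $(a,b)$ of $L/{\sim}$ with $a<b$ determines a down-set, generated by the restrictions of $w$ to its classes. Choose $(a,b)$ so that this down-set is minimal. Then all its nonempty open subintervals determine the same down-set.

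Let $I$ be the union of the classes in $(a,b)$, and let $J\subseteq I$ be convex. Remove from $J$ its parts in the first and the last class that it meets, where these exist. The removed parts are good. What remains is empty or carries a regular sum over $\QQ$ of words in $W^*$. So $w$ restricted to $J$ lies in $W^*$. Thus $I$ is good, although it contains several classes. This contradiction shows that $L$ is good, and $w\in W^*$.
\end{proof}

\section{The upper bound}

A \emph{skeleton} of a rooted dendrite $X_r$ is a countable set $D\subseteq X\setminus\{r\}$ that meets every nondegenerate arc. To obtain one, take a dense sequence $(x_n)$ in $X$ and a countable dense subset of each $[r,x_n]\setminus\{r\}$. This works because every arc contains points $u<v<v'$, and the nonempty open set $\up v\setminus\{v\}$ contains some $x_n$. A skeleton is a forest under $\le_r$, it is dense in $X$, and
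\begin{equation}\label{sup}
x=\sup\{c\in D:c<x\}\quad\text{for all }x\in X.
\end{equation}
Countable codes of this kind were used in \cite{CDM} to study homeomorphisms of dendrites. For monotone maps they give a converse of Lemma~\ref{lem_section}.

\begin{lemma}\label{lem_map}
If a skeleton of $X_r$ embeds into $Y_s$, then there is a monotone surjection $f\colon Y\to X$ with $f(s)=r$.
\end{lemma}

\begin{proof}
Let $D$ be the skeleton and $\varphi\colon D\to Y_s$ an embedding. For $y\in Y$ the set $\{d\in D:\varphi(d)\le y\}$ is a chain. Let $f(y)$ be its supremum. Then $f$ preserves the order and $f(\varphi(d))=d$ for $d\in D$. As $D$ has no minimal element, $s$ is not a value of $\varphi$, so $f(s)=r$. The definition also gives, for $d\in D$,
\[
\varphi(d)\le y\ \Rightarrow\ d\le f(y)
\qquad\text{and}\qquad
d<f(y)\ \Rightarrow\ \varphi(d)<y.
\]
Together with \eqref{sup}, this yields
\[
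f^{-1}(\up d\setminus\{d\})=\bigcup_{c\in D,\ c>d}\bigl(\up\varphi(c)\setminus\{\varphi(c)\}\bigr),
\qquad
f^{-1}(\up d)=\bigcap_{c\in D,\ c<d}\up\varphi(c).
\]
The first set is open and the second is closed.

If $x\not\le x'$, then any $d\in D$ with $x\wedge x'<d<x$ has $x\in\up d\setminus\{d\}$ and $x'\in X\setminus\up d$. So the open sets of these two forms generate a Hausdorff topology, which by compactness is the topology of $X$. Hence $f$ is continuous. Its image is compact and contains $D$, so $f$ is onto.

Finally, let $f(y)=f(y')=x$ and $z=y\wedge y'$. Every $c\in D$ with $c<x$ has $\varphi(c)\le z$, so $f(z)\ge x$ by \eqref{sup}. Since $f$ preserves the order, it has the constant value $x$ on $[y,z]\cup[z,y']$. Thus the fibres of $f$ are connected.
\end{proof}

It remains to count countable forests. Let $w$ be a word each of whose letters is a poset or the symbol $\bullet$. Form a poset $\langle w\rangle$ as follows. Take the disjoint union of the letters, reading $\bullet$ as a single point, and place the point at each position labelled $\bullet$ below everything at later positions. We order posets by embeddability and make $\bullet$ comparable only to itself. Then $w\le w'$ implies $\langle w\rangle\le\langle w'\rangle$.

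Let $C$ be a countable forest and $B$ a maximal chain in it, so that $B$ is a down-set of $C$. Call the components of the comparability graph of $C\setminus B$ the \emph{children} of $C$. Comparable elements of $C\setminus B$ lie above the same elements of $B$, so each child determines a cut of $B$. Label the points of $B$ by $\bullet$ and insert each child as a letter at its cut, ordering children with the same cut arbitrarily. This gives a word $w_C$ with $C\cong\langle w_C\rangle$.

A \emph{decomposition} of a nonempty countable forest $T$ is obtained by fixing an enumeration of $T$ and applying this construction to $T$, to its children, to their children, and so on. In each of these forests $C$ we use a maximal chain through the first element of $C$. The forests $C$ are the \emph{pieces} of the decomposition, and $T$ is the piece of \emph{generation} $0$. There are countably many pieces, and by the choice of chains each point of $T$ lies in only finitely many. A point outside a piece relates in the same way to all points of that piece. It therefore makes sense to replace a piece by another poset.

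Given a set $\cB$ of pieces and $C\in\cB$, let $\Gamma(C)$ be the word obtained from $w_C$ by replacing each child in $\cB$ with a new symbol $*$, comparable only to itself. For a word $w$ and a poset $S$, let $w[S]$ be the poset $\langle w\rangle$ with every $*$ read as $S$. The next lemma and Corollary~\ref{cor_theta} are our version of the lemma of Nash-Williams \cite[Lemma~29]{NW} on which \cite{KP} rests.

\begin{lemma}\label{lem_subst}
Let $\cB$ be a set of pieces of $T$ with $T\in\cB$, and let $S$ be a poset. If $\Gamma(C)[S]\le S$ for all $C\in\cB$, then $T\le S$.
\end{lemma}

\begin{proof}
Call a piece \emph{active} if it and all pieces containing it belong to $\cB$. Let $T_n$ arise from $T$ by replacing each active piece of generation $n$ with a copy of $S$. Then $T_0=S$. Moreover, $T_{n+1}$ arises from $T$ by replacing each active piece $C$ of generation $n$ with $\Gamma(C)[S]$. The assumed embeddings thus combine to an embedding $g_n\colon T_{n+1}\to T_n$ that fixes all points of $T$ outside these pieces.

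Each $x\in T$ lies in $T_n$ and is fixed by $g_n$ for all large $n$. So the point $g_0\circ\dots\circ g_{n-1}(x)\in S$ is eventually independent of $n$. Call it $\varphi(x)$. On any two points, $\varphi$ agrees with one of these compositions, so $\varphi$ is an embedding.
\end{proof}

The following rank and the sets $\Theta(T)$ below are modelled on those in \cite{KP}.

\begin{defn}
For $\alpha<\omega_1$, let $\cT_\alpha$ be the class of nonempty countable forests $T$ that have a decomposition in which every piece $C\not\equiv T$ belongs to $\cT_{<\alpha}=\bigcup_{\beta<\alpha}\cT_\beta$. The \emph{rank} of $T$ is the least $\alpha$ with $T\in\cT_\alpha$.
\end{defn}

\begin{lemma}\label{lem_rank}
Every nonempty countable forest has a rank.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm_cor} we may use induction along strict embeddability. Take any decomposition of $T$. Its pieces $C\not\equiv T$ lie strictly below $T$, so they have ranks. There are countably many of them, so they all lie in $\cT_{<\alpha}$ for some $\alpha<\omega_1$.
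\end{proof}

Fix for each $T$ a decomposition that witnesses its rank. Taking for $\cB$ the set of pieces equivalent to $T$, put
\[
\Theta(T)=\{\Gamma(C):C\in\cB\}.
\]

\begin{cor}\label{cor_theta}
If every word in $\Theta(T)$ lies below a word in $\Theta(S)$, then $T\le S$.
\end{cor}

\begin{proof}
Let $\Gamma(C)\in\Theta(T)$ lie below $\Gamma(C')\in\Theta(S)$. Each $*$ in $\Gamma(C')$ stands for a child of $C'$ into which $S$ embeds. Hence
\[
\Gamma(C)[S]\le\Gamma(C')[S]\le C'\le S,
\]
and Lemma~\ref{lem_subst} applies.
\end{proof}

We obtain the upper bound in a form that also keeps track of roots. After choosing a root in each dendrite, it combines with Lemma~\ref{lem_lower} to give Theorem~A.

\begin{thm}
Under root-preserving monotone surjections, the rooted dendrites are better-quasi-ordered and have at most $\aleph_1$ types.
\end{thm}

\begin{proof}
Choose a skeleton for each rooted dendrite. If the skeleton of $X_r$ embeds into that of $Y_s$, then Lemma~\ref{lem_map} gives a root-preserving monotone map from $Y$ onto $X$. So the first assertion follows from Theorem~\ref{thm_cor}. For the second it suffices, by Lemma~\ref{lem_rank}, to prove $|\cT_\alpha|_\equiv\le\aleph_1$ for all $\alpha<\omega_1$.

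Assume this for all $\beta<\alpha$, and put $Q=\cT_{<\alpha}\cup\{\bullet,*\}$. Then $Q$ is better-quasi-ordered and has at most $\aleph_1$ types. By Theorem~\ref{thm_laver} and Lemmas~\ref{lem_down} and~\ref{lem_words}, there are at most $\aleph_1$ down-sets in $W(Q)$. Every $T\in\cT_\alpha$ has $\Theta(T)\subseteq W(Q)$, and by Corollary~\ref{cor_theta} the down-set generated by $\Theta(T)$ determines the type of $T$. Hence $|\cT_\alpha|_\equiv\le\aleph_1$.
\end{proof}

\section{Homogeneous dendrites}

For the next two lemmas, fix a monotonely homogeneous dendrite $X$. By Lemma~\ref{lem_section}, the posets $X_p$ for $p\in X$ all embed into each other. We again consider the parts that are as large as the whole, and put
\[
K_p=\{x\in X: X_p\text{ embeds into }\up_p x\},
\]
ordered by $\le_p$. This is a down-set of $X_p$ containing $p$. Every embedding of $X_p$ into $X_q$ maps $K_p$ into $K_q$. This and \eqref{reroot} give, for all $p,q\in X$:
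\begin{enumerate}
\item[(a)] $K_p$ embeds into $K_q\cap\up_q x$ for every $x\in K_q$;
\item[(b)] $K_p$ and $K_q$ agree outside $[p,q]$.
\end{enumerate}

\begin{lemma}\label{lem_split}
Each $K_r$ contains two incomparable points and has no maximal element.
\end{lemma}

\begin{proof}
Choose $e$ such that $X\setminus\{e\}$ is connected, and $p$ such that $X\setminus\{p\}$ has exactly two components $A$ and $B$. Let $\varphi\colon X_p\to X_e$ be an embedding, and let $a\in A$ and $b\in B$. The points $\varphi(a)$ and $\varphi(b)$ are incomparable, so they differ from $e$. The arc between them avoids $e$, so their meet $z$ differs from $e$ too.

For $a'\in A$, the meet $a''$ of $a$ and $a'$ in $X_p$ lies in $A$. So $\varphi(a'')$ lies below $\varphi(a)$ but not below $\varphi(b)$, which gives $z<\varphi(a'')\le\varphi(a')$. Likewise $\varphi$ maps $B$ strictly above $z$. Redefining $\varphi(p)=z$ shows that $z\in K_e$. Thus $K_e$ contains the chain $e<z$, and by (a) no $K_r$ has a maximal element.

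Suppose that $K_r$ is a chain, with supremum $q$. Then $K_r=[r,q]\setminus\{q\}$, and $K_q\subseteq[r,q]$ by (b). Pick $x\in K_q\setminus\{q\}$, and pick $t,y$ such that $x,t,y,q$ are distinct and lie on $[x,q]$ in this order. As $x\notin[t,q]$ and $y\notin[r,t]$, both $x$ and $y$ lie in $K_t$ by (b). They are incomparable in $X_t$. But $K_t$ embeds into the chain $K_r$ by (a), a contradiction.
\end{proof}

\begin{lemma}\label{lem_dense}
In $X_r$ there are a point $d$ and points $b_i\in K_r$ for $i\in\QQ$, all incomparable with $d$, such that $b_i\wedge d$ increases strictly with $i$.
\end{lemma}

\begin{proof}
Let $L$ be a nonempty countable linear order. An \emph{$L$-comb} in $K_p$ consists of points $a_i<b_i$ of $K_p$ for $i\in L$ such that, whenever $i<j$, we have $a_i<a_j$ and $b_i$ is incomparable with $a_j$. A \emph{cap} of the comb is a point of $K_p$ that lies above every $a_i$ and is incomparable with every $b_i$. If $t$ is any upper bound of the $a_i$, then
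\begin{equation}\label{meets}
b_i\wedge t<a_j\le b_j\wedge t\quad\text{for } i<j.
\end{equation}
Embeddings preserve combs and caps. So by (a), a comb or capped comb that occurs in one $K_p$ occurs above every point of every $K_q$. Let $\cL$ be the class of orders $L$ for which $L$-combs occur. By Lemma~\ref{lem_split} it contains the one-point order.

Let $L\in\cL$. We first find a capped comb for the reverse order $L^*$. Take incomparable $u,v\in K_r$ and an $L$-comb in $K_r$ above $u$. In $X_r$, put $q=\sup_i a_i$ and $z_i=b_i\wedge q$. By \eqref{meets}, the $z_i$ increase strictly along $[u,q]$. The point $v$ lies outside $[r,q]$. So does each $b_i$: either it is incomparable with some $a_j$, or $i$ is the last element of $L$ and $q=a_i<b_i$. Hence $v$ and all $b_i$ lie in $K_q$ by (b).

Now move the root to $q$. The $z_i$ then appear in reverse order. The arc $[q,b_i]$ leaves $[q,r]$ at $z_i$, and the arc $[q,v]$ contains all $z_i$. By \eqref{reroot}, the point $v$ is still incomparable with every $b_i$. So the pairs $z_i<_q b_i$ form an $L^*$-comb in $K_q$ with cap $v$.

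Applying this twice, we obtain a capped $L$-comb for each $L\in\cL$. Capped combs can be stacked, each above the cap of the preceding one. Therefore $\cL$ is closed under finite sums and sums over $\omega$, and it contains every nonzero countable ordinal.

Fix a skeleton $D$ of $X_r$. For $d\in D$ put
\[
R_d=\{b\wedge d: b\in K_r\text{ is incomparable with }d\}.
\]
This chain is countable, as its members other than $r$ are ramification points. Given $0<\alpha<\omega_1$, take a capped $\alpha$-comb in $K_r$. Its cap is not maximal in $K_r$, so some $d\in D$ lies above it, and $\alpha$ embeds into $R_d$ by \eqref{meets}. Since $D$ is countable, a single $R_d$ contains copies of all countable ordinals.

It is classical that such a countable chain contains a copy of $\QQ$. Indeed, among chosen copies of $\alpha+1+\alpha$ for $\alpha<\omega_1$, uncountably many share their middle point. Both sides of that point again contain all countable ordinals, so we can iterate. A copy of $\QQ$ in $R_d$ provides the required points $b_i$.
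\end{proof}

\begin{proof}[Proof of Theorem B]
Let $X$ be monotonely homogeneous, fix a root $r$, and take $d$ and $b_i$ from Lemma~\ref{lem_dense}. Put $z_i=b_i\wedge d$. Comparable points that are incomparable with $d$ have the same meet with $d$. So every $y\in\up b_j$ has $y\wedge d=z_j$, and points from different sets $\up b_j$ are incomparable. For $i\ne j$, the point $z_i$ lies below all of $\up b_j$ if $i<j$, and is incomparable with all of it if $i>j$.

Partition $\QQ$ into two dense sets $I$ and $J$, and let $w$ be the word with $\bullet$ on $I$ and $*$ on $J$. The points $z_i$ for $i\in I$, together with a copy of $X_r$ in $\up b_j$ for each $j\in J$, show that $w[X_r]\le X_r$. Every word over $\{\bullet,*\}$ lies below $w$. So Lemma~\ref{lem_subst}, with $\cB$ the set of all pieces, shows that every countable forest embeds into $X_r$. In particular all skeletons do, and by Lemma~\ref{lem_map} the dendrite $X$ admits a monotone map onto every dendrite.

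The converse is known \cite{CC}, and the proof is short. Suppose that $X$ admits a monotone map onto every dendrite, and let $p,q\in X$. Glue two copies of $X$ at $q$, and let $f$ be a monotone map from $X$ onto the result. Follow $f$ by the map that collapses a copy containing $f(p)$ to the gluing point. The composition is a monotone map from $X$ onto $X$ that sends $p$ to $q$.
\end{proof}

\end{document}
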